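\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\title{Lloyd's algorithm and the local minima of the quantization energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the local minima of the quantization (continuous $k$-means) energy, the objective of Lloyd's algorithm. This energy is not convex, and it has critical points whose error does not vanish as the number $N$ of points grows. We prove that for a positive Lipschitz density on the square, every local minimum is within a constant factor of the global minimum, uniformly in $N$. When the points must carry equal weights, we prove the same on every convex body in every dimension. For analytic densities on polytopes, damped Lloyd iterations with a generic step size inherit these guarantees from almost every initialization. The planar result rests on an inequality of Polyak-\L{}ojasiewicz (PL) type, valid whenever the cells have well-conditioned covariance matrices.
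\end{abstract}

\section{Introduction}

This paper concerns the following approximation problem. Given a probability density $\rho$ on a convex body $\Omega\subset\R^d$ with $d\ge2$, we wish to replace it by a measure supported on $N$ points $Y=(y_1,\dots,y_N)$, called \emph{sites}. If the error is measured in the Wasserstein distance $W_2$, we are led to minimize one of the functionals
\[
F(Y):=\frac12\int_\Omega\min_i|x-y_i|^2\rho(x)\ud x,\qquad
G(Y):=\frac12W_2^2\Bigl(\rho,\frac1N\sum_{i=1}^N\delta_{y_i}\Bigr),
\]
according to whether the weights of the sites are free or equal. The first is the objective of vector quantization, $k$-means clustering and centroidal Voronoi meshing \cite{Llo82,DFG99}. The second is used for sampling and stippling \cite{BSD09,dGBOD12}.

The global minima are well understood. For a density bounded above and below, both are of order $N^{-2/d}$, and the minimizers of $F$ are evenly spread \cite{GL00,Gru04}. The proofs compare a minimizer with competitors in which some sites have been moved far away, so they give no information about local minima.

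In practice, one runs Lloyd's algorithm, which repeatedly moves each site to the barycenter of its cell. On the line, log-concavity of the density guarantees convergence to the optimum \cite{Kie82}. In higher dimension, the algorithm is only known to approach critical points \cite{DEJ06,EJR08,PCP24}. Their local stability can be read off from an explicit Hessian \cite{Urs17}, but this does not bound their energy. Existing guarantees on the energy come from a careful initialization \cite{AV07} or from non-local swaps \cite{KMN04}, and for clustered data the local minima can be arbitrarily bad \cite{KMN04}. This leaves a basic question: \emph{for a regular density, can a local minimum have an error of larger order than the global one?} To our knowledge, it has remained open even for the uniform distribution on a square.

The closest result is due to M\'erigot, Santambrogio and Sarrazin \cite{MSS21}, who set out to explain why Lloyd's algorithm for $G$ succeeds despite its spurious critical points. They prove a PL inequality with an additive defect, which shows that one step started from $\eps$-separated sites gives $G\lesssim\eps^{1-d}/N$. This requires no regularity of $\rho$, but it is at best of order $N^{-1/d}$ rather than $N^{-2/d}$.

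We answer the question in the negative, for $F$ on the square and for $G$ in every dimension. The planar proof has parallels with the analysis of Bures-Wasserstein barycenters by Chewi, Maunu, Rigollet and Stromme \cite{CMRS20}. Their objective is also a non-convex squared Wasserstein distance, and their algorithm, like Lloyd's, is Wasserstein gradient descent with unit step. In place of convexity they use a PL inequality, proved by integrating along a Wasserstein geodesic and valid where the covariance matrices are non-degenerate. In quantization, the relevant covariance matrices are those of the cells. Their regular set is preserved by the algorithm. Ours need not be, and we show instead that every critical point outside it is unstable. Along the way we prove a monotonicity formula for centroidal Voronoi tessellations (Lemma~\ref{lem:grading}), which holds in every dimension.

\medskip\noindent{\sc Notation.}
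We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $n$ for an outer unit normal, and $A:B=\Tr(A^\top B)$. Integrals over hypersurfaces are taken with respect to surface area. The set of $N$-tuples of distinct interior points of $\Omega$ is $\cD$. Throughout, $\ln\rho$ is $L$-Lipschitz on $\Omega$. Positive constants $c,C$ may change from line to line. They depend only on $\Omega$, $L$ and the parameter $\zeta$ of Definition~\ref{def:reg}, never on $N$ or $Y$. We write $a\asymp b$ for $cb\le a\le Cb$.

\section{Main results}

Both $F$ and $G$ are $C^2$ on $\cD$. A critical point is called \emph{stable} if its Hessian is positive semidefinite, so every local minimizer is stable. Criticality alone says little. For the uniform density on $[0,1]^2$, the sites $y_i=((i-\frac12)/N,\frac12)$ are critical for both functionals, and their energy is at least $1/24$ for every $N$.

\begin{thm}\label{thm:F}
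Let $\Omega=[0,1]^2$. For every $N$ and every stable critical point $Y$ of $F$,
\[
F(Y)\le\frac CN\le C'\inf F,
\]
where $C$ and $C'$ depend only on $L$.
\end{thm}

The main danger is that most sites crowd into a small region and leave the rest of the square poorly covered. The theorem shows that no such arrangement is a stable equilibrium. With equal weights the cells have comparable volumes, and we obtain a stronger conclusion in every dimension.

\begin{thm}\label{thm:G}
Let $\Omega\subset\R^d$ be a convex body. At every stable critical point $Y$ of $G$, all the cells have diameter at most $CN^{-1/d}$, and
\[
G(Y)\le CN^{-2/d}\le C'\inf G.
\]
The constants depend only on $\Omega$ and $\sup\rho/\inf\rho$.
\end{thm}

These theorems apply to the output of Lloyd's algorithm \eqref{eq:lloyd} with step size $\eta$, however badly the initial sites are distributed.

\begin{thm}\label{thm:alg}
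Suppose that $\Omega$ is a polytope and that $\rho$ is real-analytic near $\Omega$. For either functional, every $\eta\in(0,1]$ and every $Y^0\in\cD$, the iterates \eqref{eq:lloyd} converge to a critical point. For almost every $Y^0$ this limit is stable, provided that $\eta\in(0,1)$ and, in the case of $F$, that $\eta$ avoids a countable set depending only on $\rho$.
\end{thm}

\begin{rem}
Three questions are not settled here.
\begin{itemize}
\item For $F$ on other domains, and in particular for $d\ge3$, we prove a polynomial rate (Corollary~\ref{cor:poly}) but not the optimal one.
\item For $\eta=1$, the limit either satisfies the above bounds or is a linearly unstable fixed point. The undamped map can be singular, and we do not prove that the second case has probability zero.
\item We give no bound on the number of iterations.
\end{itemize}
\end{rem}

\section{Gradient descent on point clouds}

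This section recalls the calculus of semi-discrete optimal transport, describes the algorithms, and collects the properties of $F$ that we need. The longer proofs are in Appendix~\ref{app}.

\subsection{Background on semi-discrete optimal transport}

\noindent\underline{\sf Cells.}
For $Y\in\cD$ and $w\in\R^N$, put $q_i(x):=\frac12|x-y_i|^2-w_i$ and
\[
V_i:=\{x\in\Omega:q_i(x)=\min_jq_j(x)\},\qquad\Gamma_{ij}:=V_i\cap V_j.
\]
The cell $V_i$ is convex. We denote its $\rho$-mass by $m_i$, its $\rho$-barycenter by $b_i$ and its diameter by $h_i$. For $x\in V_i$ we write $y(x):=y_i$ and $h(x):=h_i$, with ties broken arbitrarily. The Kantorovich potential $\varphi:=\frac12|\cdot|^2-\min_iq_i$ is convex, and $\nabla\varphi(x)=y(x)$ almost everywhere.

\smallskip\noindent\underline{\sf Duality.} \cite{AHA98}.
Let $K(Y,w):=\int(\min_iq_i)\rho+\frac1N\sum_iw_i$, which is concave in $w$. Then
\[
F(Y)=K(Y,0),\qquad G(Y)=\max_wK(Y,w),
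\]
and the maximizers are characterized by $m_i=1/N$ for all $i$. When we study $F$, the cells are those with $w=0$, that is, the Voronoi cells. When we study $G$, they are those of a maximizer.

\smallskip\noindent\underline{\sf Second variation.} \cite{dGKL19}.
If all the $m_i$ are positive, then $K$ is $C^2$ near $(Y,w)$. Its second derivative in the direction $(v,\omega)$ is
\begin{equation}\label{eq:hess}
\sum_im_i|v_i|^2-\sum_{i<j}\int_{\Gamma_{ij}}\frac{(\lambda_i-\lambda_j)^2}{|y_i-y_j|}\rho,
\qquad\lambda_i(x):=\langle x-y_i,v_i\rangle+\omega_i.
\end{equation}
We recall the reason. The first derivatives are $\nabla_{y_i}K=\int_{V_i}(y_i-x)\rho$ and $\partial_{w_i}K=1/N-m_i$. For fixed $i$, each hyperplane $\{q_i=q_j\}$ meets the interior of $\Omega$, because it separates two cells of positive mass. These hyperplanes are distinct, since otherwise three sites would be collinear and the middle one would have a null cell. The facets therefore vary continuously. Finally, $\Gamma_{ij}$ moves out of $V_i$ with normal velocity $(\lambda_i-\lambda_j)/|y_i-y_j|$, which gives \eqref{eq:hess}.

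The Hessian of $F$ is \eqref{eq:hess} with $\omega=0$. The adjacency graph of the cells is connected, so $\nabla_w^2K$ is negative definite modulo constants. By the implicit function theorem, $G$ is $C^2$, and its Hessian is the maximum of \eqref{eq:hess} over $\omega$.

\smallskip\noindent\underline{\sf John's theorem.}
Every convex body $V$ satisfies $o+E\subset V\subset o+dE$ for some point $o$ and some centered ellipsoid $E$. We denote the semi-axes of $E$ by $a_1\ge\dots\ge a_d$ and their directions by $e_1,\dots,e_d$. Thus $V$ has diameter $\asymp a_1$ and volume $\asymp a_1\cdots a_d$.

\subsection{Lloyd's algorithm as gradient descent}

Let $\cF\in\{F,G\}$, so that $\nabla_{y_i}\cF=m_i(y_i-b_i)$. Gradient descent for the Wasserstein metric $\sum_im_i|v_i|^2$ reads
\begin{equation}\label{eq:lloyd}
Y^{t+1}=T_\eta(Y^t),\qquad T_\eta(Y)_i:=(1-\eta)y_i+\eta b_i,\qquad\eta\in(0,1].
\end{equation}
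The original algorithm has $\eta=1$. The map $T_\eta$ sends $\cD$ into itself, because $b_i$ is interior to $V_i$ and $\langle b_i-b_j,y_i-y_j\rangle>0$ for $i\ne j$.

Moving the sites while keeping the cells fixed gives $\cF(Y')\le\frac12\sum_i\int_{V_i}|x-y_i'|^2\rho$. This is the counterpart of the smoothness inequality of \cite{CMRS20}, and it yields
\begin{equation}\label{eq:descent}
\cF(T_\eta(Y))\le\cF(Y)-\frac\eta2\sum_im_i|y_i-b_i|^2.
\end{equation}

\subsection{Properties of the quantization functional}

We now isolate three properties of $F$: regularity of its stable points, slow variation of the cell sizes, and an integrated form of its gradient.

\subsubsection{Regularity.}

\begin{defi}\label{def:reg}
A configuration $Y\in\cD$ is \emph{$\zeta$-regular} if each Voronoi cell $V_i$ contains the ball with center $y_i$ and radius $\zeta h_i$.
\end{defi}

For such a configuration, the second moment matrices of the cells are well conditioned:
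\begin{equation}\label{eq:cov}
ch_i^{d+2}I_d\preceq S_i\preceq Ch_i^{d+2}I_d,\qquad S_i:=\int_{V_i}(x-y_i)(x-y_i)^\top\ud x.
\end{equation}

\begin{lem}\label{lem:reg}
There is $\zeta>0$, depending only on $\Omega$ and $L$, such that every stable critical point of $F$ is $\zeta$-regular.
\end{lem}

\subsubsection{Slow variation of the cell sizes.}

We measure the gradient in the rescaled norm
\[
\|\nabla F(Y)\|_*:=\max_i\frac{|y_i-b_i|}{h_i^2}.
\]
On this scale the density is a perturbation of a constant. Indeed, $\int_{V_i}(x-b_i)\ud x=\int_{V_i}(x-b_i)\bigl(1-\rho(x)/\rho(b_i)\bigr)\ud x$, and the last factor is $O(h_i)$. Hence $\|\nabla F(Y)\|_*\le1$ implies
\begin{equation}\label{eq:g}
|g_i|\le Ch_i^2,\qquad g_i:=\frac1{|V_i|}\int_{V_i}(x-y_i)\ud x.
\end{equation}
Regularity alone allows the cell size to grow linearly with the distance to a given cell. A small gradient forces sublinear growth.

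\begin{lem}\label{lem:grading}
There is $\alpha\in(0,1)$, depending only on $\Omega$, $L$ and $\zeta$, with the following property. If $Y$ is $\zeta$-regular and $\|\nabla F(Y)\|_*\le1$, then
\begin{equation}\label{eq:grading}
h(x')\le Ch(x)^\alpha\bigl(h(x)+|x-x'|\bigr)^{1-\alpha}\qquad\text{for all }x,x'\in\Omega.
\end{equation}
\end{lem}

The smallest cell of a regular configuration has diameter at most $CN^{-1/d}$. Taking $x$ in this cell gives a first bound on the energy.

\begin{cor}\label{cor:poly}
On any convex body in $\R^d$, every stable critical point of $F$ satisfies $\max_ih_i\le CN^{-\alpha/d}$, and hence $F(Y)\le CN^{-2\alpha/d}$.
\end{cor}

\subsubsection{An integrated gradient identity.}

Let $\Omega=[0,1]^2$. Repeated reflection across the sides extends the sites and cells to a periodic tessellation of $\R^2$, which we also view on the torus $\T:=\R^2/(2\mathbb Z)^2$. The function $u(x):=\frac12|x-y(x)|^2$ extends to a Lipschitz periodic function. The folding map $\R^2\to\Omega$ is $1$-Lipschitz, so \eqref{eq:grading} extends to the whole plane.

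As in the integrated PL inequality of \cite{CMRS20}, we integrate along the displacement interpolation $x_s:=(1-s)y(x)+sx$. Define an integrable field $\sigma$ of positive semidefinite matrices by requiring that, for all bounded measurable matrix fields $\Phi$,
\[
\int_\T\sigma:\Phi=\int_\T u\Tr\Phi+\int_\T\int_0^1\bigl\langle x-y(x),\Phi(x_s)(x-y(x))\bigr\rangle\ud s\ud x.
\]

\begin{lem}\label{lem:stress}
For every Lipschitz vector field $X$ on $\T$,
\begin{equation}\label{eq:stress}
\int_\T\sigma:\nabla X+\sum_{V_j\subset\T}|V_j|\langle g_j,X(y_j)\rangle=0.
\end{equation}
Moreover, $\Sigma_j:=\int_{V_j}\sigma=\frac12(\Tr S_j)I_2+S_j$.
\end{lem}

\begin{proof}
The sum in \eqref{eq:stress} equals $\int_\T\langle x-y(x),X(y(x))\rangle\ud x$. For almost every $x$, we have $\nabla u(x)=x-y(x)$ and
\[
X(y(x))=X(x)-\int_0^1\nabla X(x_s)(x-y(x))\ud s.
\]
Substitute this and use $\int_\T\langle\nabla u,X\rangle=-\int_\T u\Div X$. The formula for $\Sigma_j$ holds because $x_s$ stays in the cell of $x$.
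\end{proof}

\section{The energy of stable configurations}

\subsection{A PL inequality in the plane}

\begin{thm}\label{thm:PL}
Let $\Omega=[0,1]^2$. Every $\zeta$-regular configuration satisfies
\[
F(Y)\le\frac CN+\|\nabla F(Y)\|_*^2.
\]
More precisely, $F(Y)\le C/N$ whenever $\|\nabla F(Y)\|_*\le1$.
\end{thm}

The second statement implies the first, since $F\le1$ on $\cD$.

The proof exploits a coincidence of exponents. The eigenvalues of $\Sigma_j$ always have ratio at most $3$. For a regular configuration, \eqref{eq:cov} keeps this ratio away from $3$: for some $\delta=\delta(\zeta)>0$,
\begin{equation}\label{eq:margin}
\Sigma_j\succeq\bigl(\tfrac14+2\delta\bigr)(\Tr\Sigma_j)I_2,\qquad\Tr\Sigma_j\asymp h_j^4\asymp h_j^2|V_j|.
\end{equation}
A ratio below $3$ turns out to be just what is needed to bound the reciprocal of the stress in $L^1$, and this integral counts the cells. We first convert the cell averages \eqref{eq:margin} into a pointwise statement.

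\begin{lem}\label{lem:avg}
Let $\Omega=[0,1]^2$, and let $Y$ be $\zeta$-regular with $\|\nabla F(Y)\|_*\le1$. There are a smooth symmetric matrix field $A$ and a smooth vector field $B$ on $\T$, and a constant $\Lambda\le C$, such that $\mu:=\Tr A$ satisfies $\mu\asymp h^2$ and
\begin{equation}\label{eq:adjoint}
A\succeq\bigl(\tfrac14+\delta\bigr)\mu I_2,\qquad|B|\le\Lambda\mu,\qquad
\int_\T\bigl(A:\nabla^2v+\langle B,\nabla v\rangle\bigr)=0\quad\text{for all }v\in C^\infty(\T).
\end{equation}
\end{lem}

\begin{lem}\label{lem:elliptic}
Let $A$ and $B$ be smooth fields satisfying \eqref{eq:adjoint}, with $\mu=\Tr A>0$. Then $(\int_\T\mu)(\int_\T\mu^{-1})$ is bounded by a constant depending only on $\delta$ and $\Lambda$.
\end{lem}

We claim no novelty for the threshold in Lemma~\ref{lem:elliptic}. It is the one given by Astala's area distortion theorem \cite{Ast94} for divergence-free $A$. It also matches the exponent proposed in \cite{ASS12} for Lin's second derivative estimate \cite{Lin86}. We give a direct proof by the sliding paraboloid method of \cite{Cab97,Sav07}.

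\begin{proof}[Proof of Theorem~\ref{thm:PL}]
Assume $\|\nabla F(Y)\|_*\le1$ and take $\mu$ from Lemma~\ref{lem:avg}. Then
\[
F(Y)\le C\int_\T h^2\le C\int_\T\mu,\qquad
N\le\sum_{i=1}^N\frac{|V_i|}{\pi\zeta^2h_i^2}\le C\int_\T\mu^{-1}.
\]
By Lemma~\ref{lem:elliptic}, $NF(Y)\le C$.
\end{proof}

\subsection{Proof of the main results}

The argument has three steps.
\begin{itemize}
\item[(i)] Stability excludes thin cells.
\item[(ii)] A critical point without thin cells has energy of the optimal order.
\item[(iii)] The algorithm avoids unstable critical points from almost every start.
\end{itemize}
Step (iii) is Theorem~\ref{thm:alg}, which is proved in Appendix~\ref{app:alg}. For the comparison with the optimum, note that the balls of radius $cN^{-1/d}$ around any $N$ points carry at most half of the mass when $c$ is small. Therefore $G\ge F\ge cN^{-2/d}$.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
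A stable critical point is $\zeta$-regular by Lemma~\ref{lem:reg}, and its gradient vanishes. Apply Theorem~\ref{thm:PL}.
\end{proof}

For $G$, step (ii) is immediate. The work lies in step (i), where the weights $w$ are free to adjust to a perturbation of the sites.

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Let $V_i$ be a cell of largest diameter, with John ellipsoid $o+E$. Since $a_d^d\le C|V_i|\le C/N$, it suffices to prove $a_1\le Ca_d$. We may assume that $a_d/a_1$ is smaller than any given constant. At a critical point each site lies in its cell, so $|y(x)-x|\le Ca_1$ on $\Omega$.

Apply stability with $v_i=e_1$ and $v_j=0$ for $j\ne i$. By \eqref{eq:hess}, there is a function $f$ that is affine with gradient $e_1$ on $V_i$, is constant on every other cell, and satisfies
\[
\mathcal E:=\sum_{j<k}\int_{\Gamma_{jk}}\frac{[f]^2}{|y_j-y_k|}\le C|V_i|,
\]
where $[f]$ denotes the jump of $f$. We bound $\mathcal E$ from below by following $f$ around closed loops.

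\emph{Jumps along segments.} Fix a vector $\tau$. Almost every segment $[p,p+\tau]\subset\Omega$ crosses the facets transversally at finitely many points. Let $J(p)$ be the sum of the absolute jumps of $f$ along it. When the segment passes from $V_j$ to $V_k$, we have $\langle y_k-y_j,\tau\rangle=|y_k-y_j|\,|\langle n,\tau\rangle|$. These terms telescope, so the Cauchy-Schwarz inequality gives
\[
J(p)^2\le\langle y(p+\tau)-y(p),\tau\rangle\sum_{\text{crossings}}\frac{[f]^2}{|y_j-y_k|\,|\langle n,\tau\rangle|}.
\]
Call the first factor the \emph{cost} of the segment. The map $(x,s)\mapsto x-s\tau$ on $\Gamma_{jk}\times[0,1]$ has Jacobian $|\langle n,\tau\rangle|$, so the integral of the second factor over $p$ is at most $\mathcal E$. Hence, for any measurable set $U$ of such points $p$,
\begin{equation}\label{eq:jumps}
\int_UJ(p)^2\ud p\le\mathcal E\cdot\operatorname*{ess\,sup}_{p\in U}\ \mathrm{cost}([p,p+\tau]).
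\end{equation}

\emph{The loops.} Let $W$ be the minimal width of $\Omega$, and choose $z\in\Omega$ with $|\langle z-o,e_d\rangle|\ge W/2$. Put
\[
\tau:=\frac{a_1}8e_1,\qquad\nu:=\frac{4da_d}W(z-o),\qquad U:=o+\frac14E.
\]
Then $|\nu|\le Ca_d$, and $o+2\nu\in\Omega$ because $a_d$ is small. If $x\in o+\frac12E$, then $x+\nu$ is the midpoint of $o+2\nu$ and $2x-o$, so it lies in $\Omega$. It lies outside $V_i$, because $|\langle x+\nu-o,e_d\rangle|>da_d$. Moreover,
\begin{equation}\label{eq:short}
\langle y(x+\nu)-y_i,\nu\rangle\le Ca_1a_d.
\end{equation}
These remarks apply to $x=p+s\tau$ for all $p\in U$ and $s\in[-1,2]$.

Consider the parallelogram with vertices $p$, $p+\tau$, $p+\tau+\nu$, $p+\nu$. Its first side lies inside $V_i$ and has no jumps. The two short sides have cost at most $Ca_1a_d$ by \eqref{eq:short}.

For the remaining side, let $\psi:=q_i-\min_jq_j$. This function is convex and non-negative, vanishes on $V_i$, and has $y(\cdot)-y_i$ as a subgradient. By \eqref{eq:short}, the convex function $s\mapsto\psi(p+\nu+s\tau)$ takes values in $[0,Ca_1a_d]$ on $[-1,2]$. Its slopes at $0$ and $1$ are therefore at most $Ca_1a_d$ in absolute value. Their difference is the cost of this side.

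\emph{Conclusion.} The total increment of $f$ around the parallelogram is zero. Its continuous part is at least $a_1/8-2|\nu|\ge a_1/16$, so the absolute jumps add up to at least $a_1/16$. Squaring, integrating over $p\in U$ and using \eqref{eq:jumps} for the three sides gives
\[
a_1^2|U|\le C\mathcal E\,a_1a_d\le C|V_i|\,a_1a_d.
\]
Since $|U|\ge(4d)^{-d}|V_i|$, we obtain $a_1\le Ca_d$.
\end{proof}

\appendix
\section{Omitted proofs}\label{app}

\subsection{Regularity of stable points: Lemma~\ref{lem:reg}}

Fix a cell $V=V_i$ with John ellipsoid $o+E$, and let $\Gamma$ be the part of $\partial V$ in the interior of $\Omega$. In \eqref{eq:hess}, move only the site $y_i$ and sum over an orthonormal basis of directions. On $\Gamma_{ij}$ we have $|y_i-y_j|=2\langle x-y_i,n\rangle$, so stability gives
\[
\int_\Gamma\frac{|x-y_i|^2}{\langle x-y_i,n\rangle}\le C|V|.
\]
Also $\int_{\partial V}\langle x-y_i,n\rangle=d|V|$, with a positive integrand. By the Cauchy-Schwarz inequality,
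\begin{equation}\label{eq:perim}
\int_\Gamma|x-y_i|\le C|V|\le C\Pi a_d,\qquad\Pi:=a_1\cdots a_{d-1}.
\end{equation}

We claim that $a_1\le Ca_d$. This is clear if $|V|\ge|\Omega|/2$. Otherwise, we use the trace and Poincar\'e inequalities for functions of bounded variation \cite[Chapter 3]{AFP00}. Together they state that $\int_{\partial\Omega}|f-\bar f|\le C|Df|(\operatorname{int}\Omega)$, where $\bar f$ is the mean of $f$ over $\Omega$. Taking $f=\mathbf 1_V$ yields
\[
\area(\Gamma)\ge c\,\area(\partial V)\ge c_1\Pi.
\]
The points of $V$ within distance $\eps a_1$ of $y_i$ form a convex subset of a box with sides $2\eps a_1,2da_2,\dots,2da_d$. Surface area is monotone on convex sets, so the corresponding part of $\partial V$ has area at most $C_1(\eps+a_d/a_1)\Pi$.

Take $\eps:=c_1/(4C_1)$. If $a_d\ge\eps a_1$, the claim holds. If not, the left side of \eqref{eq:perim} is at least $\eps a_1c_1\Pi/2$, and the claim follows again.

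Finally, fix a unit vector $e$ and let $s:=\max_{x\in V}\langle x,e\rangle$. Since $y_i=b_i$, the number $s-\langle y_i,e\rangle$ is the $\rho$-average over $V$ of the non-negative function $s-\langle\cdot,e\rangle$. The Lebesgue average of this function over $o+E$ is $s-\langle o,e\rangle\ge a_d$, and $|E|\ge c|V|$. Thus $s-\langle y_i,e\rangle\ge ca_d\ge ch_i$ for every $e$, which proves the lemma.\qed

\subsection{A monotonicity formula: Lemma~\ref{lem:grading}}

We use a Gaussian-weighted quantity in the spirit of Huisken's formula \cite{Hui90}. Place the origin at an arbitrary site, labeled $y_1$. Then
\[
\varphi(x)=\max_j\bigl\{\langle x,y_j\rangle-\tfrac12|y_j|^2\bigr\}=\tfrac12|x|^2-u(x),\qquad u(x):=\tfrac12|x-y(x)|^2.
\]
For $\beta>0$, set
\[
\Theta(\beta):=\beta^{d/2}\int_\Omega\bigl(e^{-\beta\varphi(x)}-e^{-\beta|x|^2/2}\bigr)\ud x\ge0.
\]
On $V_j$ we have $\beta\varphi=\beta|y_j|^2/2+\xi$, where $\xi:=\beta\langle x-y_j,y_j\rangle$ satisfies $|\xi|\le s_j:=\beta h_j|y_j|$. Let $\E_j$ denote the Lebesgue average over $V_j$, let $\pi_j:=\beta^{d/2}|V_j|e^{-\beta|y_j|^2/2}$, and put
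\[
P:=\sum_j\pi_j\beta h_j^2,\qquad Q:=\sum_j\pi_js_j^2,\qquad R:=\sum_j\pi_j\E_j[\xi(1-e^{-\xi})].
\]

\emph{A differential inequality.} For a Lipschitz function $\psi$, the divergence theorem gives
\[
2\beta\frac{\mathrm d}{\mathrm d\beta}\Bigl(\beta^{d/2}\int_\Omega e^{-\beta\psi}\Bigr)
=\beta^{d/2}\int_{\partial\Omega}\langle x,n\rangle e^{-\beta\psi}
+\beta^{d/2+1}\int_\Omega\bigl(\langle x,\nabla\psi\rangle-2\psi\bigr)e^{-\beta\psi}.
\]
Apply this to $\varphi$ and to $\frac12|x|^2$, and subtract. The difference of the boundary terms is non-negative, because $\Omega$ is convex and $\varphi\le\frac12|x|^2$. Hence
\[
2\beta\Theta'\ge\sum_j\pi_j\E_j[-\xi e^{-\xi}]=R-\sum_j\pi_j\E_j\xi.
\]
By \eqref{eq:g}, $|\E_j\xi|\le C\beta h_j^2|y_j|\le C\beta^{-1/2}(\beta h_j^2+s_j^2)$. Together with direct differentiation of $P$, this gives
\begin{equation}\label{eq:ode}
2\beta\Theta'\ge R-C\beta^{-1/2}(P+Q),\qquad2\beta P'=(d+2)P-Q.
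\end{equation}

Since $\xi(1-e^{-\xi})\ge\min(\xi,0)^2$, regularity implies $s_j^2\le C_1\E_j[\xi(1-e^{-\xi})]$. In particular, $Q\le C_1R$.

Next, $\Theta=\sum_j\pi_j\E_j[e^{-\xi}(1-e^{-\beta u})]$. If $s_j\le1$, the $j$th average is at most $3\beta h_j^2$. If $s_j>1$, we bound it using $e^{-\xi}\le3+\xi(1-e^{-\xi})\le3s_j^2+\xi(1-e^{-\xi})$. Thus $\Theta\le C(P+R)$.

Let $\Psi:=\Theta+P/(2C_1)$. By \eqref{eq:ode} and the last two bounds, there are constants $\beta_*$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:mono}
\beta\Psi'\ge c(P+R)\ge\gamma\Psi\qquad\text{for }\beta\ge\beta_*.
\end{equation}

\emph{The value at $\beta_0:=h_1^{-2}$.} For $j\ne1$, regularity gives $|y_j|\ge2\zeta\max(h_1,h_j)$. Hence $\beta h_j^2e^{-\beta|y_j|^2/2}\le Ce^{-c\beta|x|^2}$ on $V_j$, and so $P(\beta_0)\le C$.

If $x\in\Omega\setminus V_1$, the segment $[0,x]$ leaves $V_1$ at a point $x/s\in\Gamma_{1j}$ with $s\ge\max(1,|x|/h_1)$. Therefore
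\[
\varphi(x)\ge\tfrac12(s-1)|y_j|^2\ge2\zeta^2h_1(|x|-h_1).
\]
The bound $\varphi(x)\ge2\zeta^2h_1(|x|-h_1)$ is trivial on $V_1$. It follows that $\Theta(\beta_0)\le C$, and hence $\Psi(\beta_0)\le C$.

\emph{Conclusion.} Fix $j\ne1$ and take $\beta:=\max(\beta_*,|y_j|^{-2})\asymp|y_j|^{-2}$. If $\beta\le\beta_0$, then \eqref{eq:mono} gives
\[
(h_j/|y_j|)^{d+2}\le C\Psi(\beta)\le C(\beta/\beta_0)^\gamma\le C(h_1/|y_j|)^{2\gamma}.
\]
If $\beta>\beta_0$, then $h_1\ge c|y_j|$, and the same bound follows from $h_j\le|y_j|/(2\zeta)$. Thus $h_j\le Ch_1^\alpha|y_j|^{1-\alpha}$ with $\alpha:=2\gamma/(d+2)$. For $x\in V_1$ and $x'\in V_j$, we have $|y_j|\le2|x'|\le2(h_1+|x-x'|)$. This proves \eqref{eq:grading}, the case $j=1$ being trivial.\qed

\subsection{Averaging over cells: Lemma~\ref{lem:avg}}

We average $\sigma$ on a slowly varying scale that is large compared with the local cell size. Let $\eps\in(0,1/2)$. Until it is fixed at the end of the proof, constants do not depend on $\eps$. Sums over $j$ run over all the cells of the plane.

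\emph{The scale.} Define $\ell(x):=\max_j\{h_j/\eps-\eps\dist(x,V_j)\}$. This function is periodic and $\eps$-Lipschitz, and
\begin{equation}\label{eq:ell}
h(x)/\eps\le\ell(x)\le C\eps^{-2/\alpha}h(x).
\end{equation}
To see the upper bound, let $j$ attain the maximum and put $D:=h(x)+\dist(x,V_j)$. The maximum is positive, so \eqref{eq:grading} gives $\eps^2D\le Ch(x)^\alpha D^{1-\alpha}$, that is, $D\le C\eps^{-2/\alpha}h(x)$. Using \eqref{eq:grading} again, $\ell(x)\le h_j/\eps\le C\eps^{1-2/\alpha}h(x)$.

\emph{The kernel.} Let $p:=1+20/\alpha^2$ and $\langle z\rangle:=(1+|z|^2)^{1/2}$. Let $\chi$ be the probability density on $\R^2$ proportional to $\langle z\rangle^{-2p}$. Put
\[
z=z(x,x'):=\frac{x'-x}{\ell(x)},\qquad k(x,x'):=\frac{\chi(z)}{\ell(x)^2},\qquad
M_s(x'):=\int_{\R^2}\Tr\sigma(x)\,\langle z\rangle^sk(x,x')\ud x.
\]
The gradients of $\ln\ell$ and $\ln\langle z\rangle$ in $x$ are at most $C/\ell(x)$. By \eqref{eq:ell}, each of $\ell$, $\langle z\rangle$ and $k$ therefore varies by a factor of at most $1+C\eps$ as $x$ ranges over one cell.

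We claim that
\begin{equation}\label{eq:moments}
c\,\eps^{4/\alpha}h^2\le M_0\le M_p\le C\eps^{-6/\alpha^2}h^2.
\end{equation}
By \eqref{eq:margin}, the cell of $x'$ alone contributes $ch(x')^4/\ell(x')^2$ to $M_0(x')$, which gives the lower bound.

For the upper bound, \eqref{eq:margin} and $h\le\ell$ give $M_p(x')\le C\int\langle z\rangle^{-p}\ud x$. With $r:=|x-x'|$, we have
\[
\ell(x)+r\ge\tfrac12\bigl(h(x')+r\bigr),\qquad
\ell(x)\le C\eps^{-2/\alpha}h(x')^\alpha\bigl(h(x')+r\bigr)^{1-\alpha}.
\]
Hence $\langle z\rangle\ge c\,\eps^{2/\alpha}(1+r/h(x'))^\alpha$. Integrating $\langle z\rangle^{-p}\le\langle z\rangle^{-3/\alpha}$ proves \eqref{eq:moments}.

In particular, $M_p\le C\eps^{-10/\alpha^2}M_0$. Since $\langle z\rangle\le\eps^{-1/2}+\eps^{(p-1)/2}\langle z\rangle^p$, our choice of $p$ yields
\begin{equation}\label{eq:M1}
M_1\le C\eps^{-1/2}M_0.
\end{equation}

\emph{The coefficients.} Given $v\in C^\infty(\T)$, consider the Lipschitz periodic field
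\[
X(x):=\int\nabla v(x+\ell(x)z)\chi(z)\ud z=\int\nabla v(x')k(x,x')\ud x'.
\]
For almost every $x$,
\[
\nabla X(x)=\int\nabla^2v(x')\bigl(I_2+z\nabla\ell(x)^\top\bigr)k(x,x')\ud x'.
\]
Insert $X$ in \eqref{eq:stress}. By Fubini's theorem and periodicity, the identity in \eqref{eq:adjoint} holds with
\[
A(x'):=\operatorname{sym}\int_{\R^2}\bigl(I_2+z\nabla\ell(x)^\top\bigr)\sigma(x)k(x,x')\ud x,\qquad
B(x'):=\sum_j|V_j|k(y_j,x')g_j,
\]
where $\operatorname{sym}$ is the symmetric part. Both fields are smooth and periodic. By \eqref{eq:g} and \eqref{eq:margin}, $|B|\le CM_0$. By \eqref{eq:M1},
\[
\Bigl\|A-\sum_jk(y_j,\cdot)\Sigma_j\Bigr\|_{\rm op}\le C\eps M_0+\eps M_1\le C\sqrt\eps\,M_0.
\]
The sum on the left has trace $(1+O(\eps))M_0$, and it inherits the matrix inequality in \eqref{eq:margin}. Fixing $\eps$ to be a small enough constant gives \eqref{eq:adjoint} and $\mu\asymp M_0$. Then $\mu\asymp h^2$ by \eqref{eq:moments}.\qed

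\subsection{The elliptic estimate: Lemma~\ref{lem:elliptic}}

Here constants depend only on $\delta$ and $\Lambda$. Normalize $\int_\T\mu=1$, and put
\[
Z:=\int_\T\mu^{-1},\qquad\bar A:=A/\mu,\qquad\cL v:=\bar A:\nabla^2v+\langle B/\mu,\nabla v\rangle.
\]
By the strong maximum principle, the kernel of $\cL$ consists of the constants. By the Fredholm alternative and \eqref{eq:adjoint}, its range in $C^\infty(\T)$ is $\{f:\int f\mu=0\}$. We can therefore solve
\[
\cL v=1-\frac1{Z\mu^2}\le1,\qquad\min v=0.
\]
We view $v$ as a periodic function on $\R^2$. The eigenvalues of $\bar A$ are at least $\frac14+\delta$ and sum to $1$, so
\[
\det\bar A\ge\kappa:=\bigl(\tfrac14+\delta\bigr)\bigl(\tfrac34-\delta\bigr)>\tfrac3{16}.
\]
Fix $\eps\in(0,1)$ such that $(3+\eps)^2<48\kappa$.

\emph{A barrier.} For each $r\in(0,1)$, there is a constant $C_r$ such that every closed disc of radius $r$ contains a point where $v\le C_r$. Indeed, let $z$ be the center of the disc and let $\chi(x):=e^{-\lambda|x-z|}$. For $\lambda$ large, on the annulus $r\le|x-z|\le2$ we have
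\[
\cL\chi\ge(\lambda^2/4-\lambda/r-\Lambda\lambda)\chi\ge e^{-2\lambda}.
\]
Put $C_r:=2e^{2\lambda}$ and $f:=v-C_r(\chi-e^{-2\lambda})$. Then $\cL f<0$, so $f$ attains its minimum over the annulus on the boundary. If $v>C_r$ on the disc, this minimum is non-negative, and so $v>0$ wherever $|x-z|<2$. This is impossible, since that region contains a full period square.

\emph{Contact sets.} For $t>0$, let $E_t$ be the set of $x$ such that
\[
v(x')\ge v(x)+\langle\nabla v(x),x'-x\rangle-\frac t2|x'-x|^2\qquad\text{for all }x'\in\R^2.
\]
These sets are closed, periodic and increasing in $t$, and they exhaust the plane for large $t$. On $E_t$ we have $\nabla^2v\succeq-tI_2$.

A point $x$ lies in $E_t$ exactly when it minimizes $v+\frac t2|\cdot-z|^2$ for some $z$, and then $z=x+\nabla v(x)/t$. This has two consequences. First, comparison with a point given by the barrier yields $\frac t2|x-z|^2\le C_r+\frac t2r^2$, so $|\nabla v(x)|/t\le r+\sqrt{2C_r/t}$. Choosing $r$ small and then a constant $t_0$ large, we obtain
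\begin{equation}\label{eq:lower}
1+\Lambda|\nabla v|\le\eps t\qquad\text{on }E_t,\text{ for all }t\ge t_0.
\end{equation}
Second, $x\mapsto x+\nabla v(x)/t$ maps $E_t$ onto $\T$. The area formula gives $|\T|\le\int_{E_t}\det(I_2+\nabla^2v/t)$, that is,
\begin{equation}\label{eq:area}
|\T\setminus E_t|\le\int_{E_t}\Bigl(\frac{\Delta v}t+\frac{\det\nabla^2v}{t^2}\Bigr).
\end{equation}

\emph{Integration in $t$.} Let $\theta(x):=\min\{t\ge t_0:x\in E_t\}$, a bounded function, and let $H:=\nabla^2v/\theta$. Multiply \eqref{eq:area} by $\frac12t^{-1/2}$ and integrate over $t\ge t_0$. By Fubini's theorem,
\begin{equation}\label{eq:mellin}
\int_\T\theta^{1/2}\Bigl(1-\Tr H-\frac13\det H\Bigr)\le|\T|\,t_0^{1/2}.
\end{equation}
The bracket equals $4-\frac13\det(3I_2+H)$. We have $3I_2+H\succ0$, and $\bar A:H\le\eps$ by \eqref{eq:lower} and $\cL v\le1$. The arithmetic-geometric mean inequality gives
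\[
\det(3I_2+H)\le\frac{\bigl(\bar A:(3I_2+H)\bigr)^2}{4\det\bar A}\le\frac{(3+\eps)^2}{4\kappa}<12.
\]
The bracket in \eqref{eq:mellin} is thus at least a positive constant, and $\int_\T\theta^{1/2}\le C$.

Finally, $(Z\mu^2)^{-1}=1-\cL v\le\theta+1+\Lambda|\nabla v|\le2\theta$. Taking square roots and integrating gives $\sqrt Z\le\sqrt2\int_\T\theta^{1/2}\le C$.\qed

\subsection{Convergence to stable points: Theorem~\ref{thm:alg}}\label{app:alg}

This proof adapts known arguments. For $\eta=1$, non-degeneracy and sequential convergence are studied in \cite{EJR08,PCP24}. The avoidance of saddle points follows \cite{LPP19}, and a generic step size is used for the same purpose in \cite{MB25}.

\emph{Limit points lie in $\cD$.} By \eqref{eq:descent}, $\sum_im_i|y_i-b_i|^2\to0$ along the iterates. Take a subsequence along which the sites converge to points $\bar y_i$ and the cells converge in the Hausdorff metric. If the $i$th limit cell has positive mass, then $\bar y_i$ is its barycenter. A fixed ball around $\bar y_i$ is then eventually contained in $V_i$.

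For $G$, this applies to every $i$, so the $\bar y_i$ are distinct interior points. For $F$, fix a limit site $z$. The cells whose sites tend to $z$ eventually cover a fixed neighborhood of $z$ in $\Omega$, so one of them has positive limiting mass. That cell eventually contains a fixed ball around $z$, and this ball contains no other site.

In both cases the iterates remain in a compact subset of $\cD$. On this set the masses are bounded below, so every limit point is critical.

\emph{Convergence.} A bounded box of parameters $(Y,w)$, with $Y\in\cD$, splits into finitely many semialgebraic pieces. On each piece, the cells have triangulations whose vertices are semialgebraic functions of $(Y,w)$. The integral of $q_i\rho$ over a simplex is its volume times an analytic function of its vertices and of $(y_i,w_i)$. Hence $K$ is globally subanalytic on such a box. So are $F$ and $G$, since the maximizer $w$ is bounded once we normalize $w_1=0$.

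We use the following form of the \L{}ojasiewicz inequality \cite{Kur98}. If $f$ is positive, $C^1$ and globally subanalytic on a bounded open set, then there are $\vartheta\in(0,1)$ and $c'>0$ such that $|\nabla f|\ge c'f^\vartheta$ wherever $f$ is small enough.

Let $f:=\cF-\lim_t\cF(Y^t)$ and $f_t:=f(Y^t)$. If $f_t=0$ for some $t$, the iterates are eventually constant by \eqref{eq:descent}. Otherwise, apply the inequality on $\{f>0\}$. For large $t$, concavity and \eqref{eq:descent} give
\[
f_t^{1-\vartheta}-f_{t+1}^{1-\vartheta}\ge(1-\vartheta)f_t^{-\vartheta}(f_t-f_{t+1})\ge c''|Y^{t+1}-Y^t|,
\]
where $c''>0$ may depend on the trajectory. The trajectory therefore has finite length and converges.

\emph{Preimages of null sets.} The map $T_\eta$ is $C^1$. For $G$, \eqref{eq:hess} gives $\nabla T_\eta=I-\eta N\nabla^2G\succeq(1-\eta)I$, so $\nabla T_\eta$ is invertible everywhere when $\eta<1$.

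For $F$ and fixed $Y$, the determinant of $\nabla T_\eta(Y)$ is a polynomial in $\eta$ of degree at most $dN$, equal to $1$ at $\eta=0$. Each $Y$ thus belongs to at most $dN$ of the sets $\{\det\nabla T_\eta=0\}$. Since $|\cD|<\infty$, only countably many of these sets have positive measure. We exclude the corresponding values of $\eta$, for every $N$. For the remaining $\eta$, the inverse function theorem shows that $T_\eta^{-1}$ maps null sets to null sets.

\emph{Unstable points.} At a critical point, $\nabla T_\eta=I-\eta\mathsf M^{-1}\nabla^2\cF$, where $\mathsf M$ is the block-diagonal matrix with blocks $m_iI_d$. By \eqref{eq:hess}, $\nabla^2\cF\preceq\mathsf M$. The eigenvalues of $\nabla T_\eta$ are therefore real and at least $1-\eta>0$. If the point is not stable, one of them exceeds $1$.

The center-stable manifold theorem \cite[Theorem III.7]{Shu87} then provides a neighborhood $U$ of this point with the following property: the points whose forward orbits stay in $U$ lie in a $C^1$ submanifold of positive codimension. Cover the unstable critical points by countably many such neighborhoods. An orbit converging to an unstable point eventually enters one of these countably many null sets. The corresponding initial points form a countable union of iterated preimages of null sets, which is null.\qed

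\end{document}
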